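# Finite order vs. resummation: residual self-feedback in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory of the Ising model on a scale-free network lets each hub respond to its own field. The Thouless-Anderson-Palmer (TAP) correction has been proposed to remove this self-feedback, and thereby to give a transition temperature proportional to $\ln N$ on Barabási-Albert networks of $N$ nodes. Here we prove that the cancellation is incomplete at every finite order of the high-temperature expansion, and that the remainder decides the large-$N$ behavior. Odd orders $n$ become unstable at $T\sim N^{1/(2n+2)}$, with an explicit prefactor. Even orders overcompensate: their instability temperature is $o(\ln N)$, and for TAP it does not diverge at all. The nonlinear TAP equations in addition acquire spurious, hub-localized solutions at $T\sim N^{1/8}$. Resumming the two-spin terms removes the remainder and restores the logarithm. The resummed theory reproduces every pair correlation up to a relative error that is controlled by the cycles of the network alone, whatever its degrees.

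## I. Introduction

In networks with broad degree distributions, a few hubs carry many more connections than a typical node. Any approximate theory of collective behavior on such a network must treat them with care, because a small error per connection is multiplied by a large degree. The standard test case is the Ising model on a Barabási-Albert network [1], the BAI model.

Simulations [2] and degree-based theories [3,4] place its effective transition at a temperature proportional to $\ln N$. For closely related attachment rules, van der Hofstad and Ray proved that the infinite network is ordered at all finite temperatures [5]. Mean-field theory on the full adjacency matrix instead predicts a transition at $T\sim N^{1/4}$. Merger et al. [6] traced this conflict to a spurious self-feedback of the hubs, and showed that the TAP term [7] cancels it at order $\beta^2$. They concluded that TAP theory yields $T\approx(m_0/2)\ln N$, which they confirmed numerically up to $N=10^5$, and they expected higher orders to be small.

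Here, we determine how far this cancellation goes. At every order $n$ of the Plefka expansion [8,9], each neighbor returns a residual field to a hub. Its sign alternates with $n$, and it dominates once $N$ is large. As a consequence, **no finite order yields a transition temperature of order $\ln N$**. In particular, the asymptotic conclusion of Ref. [6] fails whether the transition is defined by linear instability or by the onset of non-zero solutions. We then show that the mechanism proposed there becomes correct after resummation, and we bound the error of the resummed theory against the exact model.

The case $n=1$ is the known asymptotics of the largest adjacency eigenvalue [10]. Ricci-Tersenghi compared the first four orders numerically and observed spurious singularities to be rare at orders two and four [11]. The resummed theory is the Bethe approximation [9]. Its stability is governed by non-backtracking walks [12,13], which are known to suppress localization on hubs [14]. What we add is the large-$N$ behavior of all orders on a network with hubs, the hub-localized solutions of the nonlinear TAP equations, and a two-sided error bound that is uniform in the degrees.

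Section II defines the model, and Sec. III computes the residual self-feedback. Section IV derives its effect on the linear instability, and Sec. V its effect on the nonlinear TAP equations. The resummation is treated in Sec. VI, and Sec. VII discusses the results. Technical steps are given in the appendices.

## II. BAI model and Plefka expansion

We use the network of Ref. [6], with fixed $m_0\ge2$. Node $m_0+1$ is joined to the nodes $1,\dots,m_0$. Each later node selects $m_0$ distinct earlier nodes one after another, with probability proportional to the degree among those not yet selected. The resulting simple graph $G_N$ has adjacency matrix $A$, degrees $k_i$, and $D=\mathrm{diag}(k_i)$.

The spins $x_i=\pm1$ have weight $\exp(\frac\beta2x\cdot Ax)$, with $\beta=1/T$, and $C_{ij}=\langle x_ix_j\rangle$. The Gibbs potential is

$$\Phi(m,\beta)=\sup_h\Big[h\cdot m-\ln\sum_xe^{\frac\beta2x\cdot Ax+h\cdot x}\Big].$$

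Its Taylor polynomial $\Phi_n$ of degree $n$ in $\beta$ is mean-field theory for $n=1$ and TAP theory for $n=2$. Let $H_n$ be the Hessian of $\Phi_n$ at $m=0$, and define

$$T_n=\sup\{T:\ H_n\text{ is not positive definite}\}.\tag{1}$$

Since $H_2=I-\beta A+\beta^2D$, the temperature $T_2$ is the linear TAP transition temperature of Ref. [6].

Statements about $G_N$ hold with probability tending to one (w.h.p.) unless specified otherwise. We write $X=O_P(f)$ if $X/f$ is bounded in probability, and $X\asymp f$ if $f/X$ is as well. A bound $N^{o(1)}$ means $N^\varepsilon$ for every fixed $\varepsilon>0$. Constants $c$ do not depend on $N$ or $\beta$ and may change from line to line. For a graph $F$, $|F|$ is its number of edges.

All information on the network enters through one estimate, proved in App. A. There are events $\mathcal E_K$, independent of $N$, with $\mathbb P(\mathcal E_K)\to1$ as $K\to\infty$. For every graph $F$ on nodes from $\{1,\dots,N\}$ with degrees at most $d$, and every node set $U$,

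$$\mathbb E\Big[1_{\mathcal E_K}1_{F\subset G_N}\prod_{i\in U}k_i^{-1/2}\Big]\le c^{|F|+|U|}\prod_{ij\in F}\frac1{\sqrt{ij}}\prod_{i\in U}\Big(\frac iN\Big)^{1/4},\tag{2}$$

where $c=c(m_0,K,d)$.

Let $A_\ell(i,j)$ count the non-backtracking walks of length $\ell$ from $i$ to $j$. Appendix A deduces that, for each fixed $\ell$,

$$\begin{gathered}k_{\max}\asymp\sqrt N,\qquad\sum_ik_i^2\le N^{1+o(1)},\\ \max_i\sum_jA_\ell(i,j)\le N^{1/2+o(1)},\qquad\max_{i,j}A_\ell(i,j)\le N^{o(1)}.\end{gathered}\tag{3}$$

It also shows that $G_N$ has at most $N^{o(1)}$ two-connected subgraphs of any fixed size.

## III. Residual self-feedback

Appendix B shows that, on any simple graph,

$$H_n=L_n+R_n,\qquad L_n=I+aD-bA.\tag{4}$$

Here $a$ and $b$ are the Taylor polynomials of degree $n$ of $\sinh^2\beta$ and $\sinh\beta\cosh\beta$. The loop part $R_n$ is a sum over two-connected subgraphs $F$ with $3\le|F|\le n$. The term of $F$ is supported on its nodes and has entries $O(\beta^{|F|})$. In particular, $R_1=R_2=0$.

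To see the self-feedback, write $L_ny=0$ as $y_i=\sum_{j\sim i}h_{j\to i}$, with fields $h_{j\to i}=by_j-ay_i$. Eliminating $y_j$ gives

$$h_{j\to i}=-\delta\,y_i+t\sum_{l\sim j,\,l\ne i}h_{l\to j},\qquad t=\frac b{1+a},\quad\delta=a-\frac{b^2}{1+a}.\tag{5}$$

The second term is the field that $j$ would transmit in the absence of $i$. The first is the residual self-feedback. Summed over all neighbors, it equals $-\delta k_iy_i$.

Let $e_n(z)=\sum_{r\le n}z^r/r!$. At $z=2\beta$, its even and odd parts are $1+2a$ and $2b$. Hence $4(1+a)\delta=e_n(z)e_n(-z)-1$. The derivative of the right-hand side is $\frac{z^n}{n!}[(-1)^ne_n(z)-e_n(-z)]$. Integrating, we find

$$\delta=\big(1+O(\beta^2)\big)\times\begin{cases}-\dfrac{2^n}{(n+1)!}\,\beta^{n+1},&n\text{ odd},\\[2ex]+\dfrac{2^{n+1}}{(n+2)\,n!}\,\beta^{n+2},&n\text{ even}.\end{cases}\tag{6}$$

The first four leading terms are $-\beta^2$, $\beta^4$, $-\beta^4/3$ and $2\beta^6/9$.

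The TAP term thus removes the feedback at order $\beta^2$, as found in Ref. [6], but leaves $k_i\beta^4$. At $T\sim\ln N$, this remainder diverges on the hubs.

## IV. The conundrum: No finite order gives $\ln N$

**Result 1.** *For fixed $n$ and $N\to\infty$:*

*(a) If $n$ is odd, then*
$$T_n=(1+o(1))\Big[\frac{2^nk_{\max}}{(n+1)!}\Big]^{1/(n+1)}\asymp N^{1/(2n+2)}.$$

*(b) The TAP temperature does not diverge: $T_2=O_P(1)$. The same holds at every even order if the loop part is dropped.*

*(c) If $n\ge4$ is even, then $T_n=O_P\big((\ln N)^{2n/(2n+1)}\big)$.*

Passing from second to third order therefore raises the predicted temperature from $O(1)$ to $(k_{\max}/3)^{1/4}$.

*Cavity estimate.* We first show that, at polynomially high temperatures, the rest of the network does not affect the self-feedback. Fix $\alpha>0$ and let $\beta\le N^{-\alpha}$. Suppose that $|h_{j\to i}|\le M$, $|q_i|\le\sigma M$, $r_j\ge0$, and that on all directed edges

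$$|h_{j\to i}-q_i|\le\beta\sigma M+2\beta\Big(r_j+\sum_{l\sim j,\,l\ne i}|h_{l\to j}|\Big).\tag{7}$$

Then, uniformly in $i$ and $\beta$,

$$\Big|\sum_{j\sim i}h_{j\to i}-k_iq_i\Big|\le\beta N^{o(1)}\Big[(1+\sigma\sqrt N)M+\sum_jr_j\Big].\tag{8}$$

To prove this, let $n_\ell$ count the non-backtracking walks of length $\ell$ from $i$. Let $B_\ell$ be the sum over these walks of $|h|$ on the last edge, directed backward along the walk. By Eq. (7), the left-hand side of Eq. (8) is at most $\beta\sigma Mn_1+2\beta(A_1r)_i+2\beta B_2$. Likewise,

$$B_\ell\le2\sigma Mn_\ell+2\beta(A_\ell r)_i+2\beta B_{\ell+1}.$$

Iterate up to a fixed length $\ell_0$ with $(\ell_0-1)\alpha\ge1/2$, and use $B_{\ell_0+1}\le Mn_{\ell_0+1}$. The bounds (3) then give Eq. (8).

*Odd orders.* Here $\delta<0$. All temperatures considered are at least a fixed power of $N$, so that $\sum_{ij}|(R_n)_{ij}|\le\beta^3N^{o(1)}\to0$.

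Suppose first that $|\delta|k_{\max}\le1-\varepsilon$ and $H_ny=0$, with $M=\max_i|y_i|>0$. Then Eq. (5) holds with the source $-(R_ny)_j$ added to the sum. Hence Eq. (7) holds with $q_i=-\delta y_i$, $\sigma=|\delta|$ and $r_j=|(R_ny)_j|$. At a node with $|y_i|=M$, Eq. (8) gives

$$M\le|\delta|k_iM+o(M),$$

a contradiction. Thus $H_n$ is nonsingular throughout this range. Since $H_n=I$ at $\beta=0$, it is positive definite there.

Conversely, let $u$ be the largest hub, and take the shell-like profile $y_j=t^{d(u,j)}$, where $d$ is the graph distance. We evaluate

$$y\cdot L_ny=\sum_jy_j^2+\sum_{\text{edges }ij}\big[a(y_i^2+y_j^2)-2by_iy_j\big].$$

Assign to each $j\ne u$ a parent $i$ in the preceding shell. The term $y_j^2$ and the parent edge together contribute $\delta y_i^2<0$. Every other edge contributes $(\delta-t^2)y_i^2$ or $2(a-b)y_i^2$, and both are negative. Keeping only $u$ and its neighbors, we obtain

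$$y\cdot H_ny\le1+\delta k_{\max}+o(1).$$

This is negative when $|\delta|k_{\max}=1+\varepsilon$. Together with Eq. (6), this proves (a).

*Cycle criterion.* Even orders require a bound that works at fixed $\beta$. Consider $L=I+aD-bA$ on any simple graph with node set $V$, where $a,b>0$ and $\delta\ge0$. Define

$$g_i=\frac1{1+\delta k_i},\qquad W=\sum_{\text{cycles }\gamma}\ \prod_{i\in\gamma}b\,g_i.\tag{9}$$

We show that $W\le1/5$ implies that $L$ is positive definite.

For $U\subset V$, let $\mu(U)$ be the part of the principal minor $\det L_U$ that comes from permutations with only fixed points and transpositions. It obeys the monomer-dimer recursion [15]

$$\mu(U)=(1+ak_i)\,\mu(U-i)-b^2\sum_{j\in U,\,j\sim i}\mu(U-i-j).$$

Let $o_i$ be the number of neighbors of $i$ outside $U$. By induction on $|U|$, all $\mu(U)$ are positive and

$$\frac{\mu(U)}{\mu(U-i)}\ge1+a\,o_i+\delta(k_i-o_i)\ge\frac1{g_i}.\tag{10}$$

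Indeed, each neighbor $j\in U$ of $i$ has a neighbor outside $U-i$. The induction hypothesis therefore gives $\mu(U-i-j)/\mu(U-i)\le1/(1+a)$, and the recursion yields Eq. (10).

The remaining permutations contain node-disjoint cycles of the graph, each with weight $-2b^{|\gamma|}$, multiplied by $\mu$ of the uncovered nodes. Removing the cycle nodes one at a time with Eq. (10), we obtain

$$\Big|\frac{\det L_U}{\mu(U)}-1\Big|\le e^{2W}-1\le\frac12.\tag{11}$$

All principal minors are thus positive, as claimed.

The cofactor expansion further gives $(L^{-1})_{ij}=\sum_\omega b^{|\omega|}\det L_{V\setminus\omega}/\det L$. The sum runs over self-avoiding paths $\omega$ from $i$ to $j$. We remove the nodes of $\omega$ in order, so that each node after the first has a missing neighbor. Equations (10) and (11) then give

$$0\le(L^{-1})_{ij}\le\frac{e^{2W}}{2-e^{2W}}\sum_\omega\min\Big\{t^{|\omega|},\ b^{|\omega|}\prod_{l\in\omega}g_l\Big\}.\tag{12}$$

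The prefactor is at most 3.

*Even orders.* We use $g_i\le(\delta k_i)^{-1/2}$ for nodes $i\le\delta^2N$, and $g_i\le1$ for all others. By Eq. (2), each node $i$ of a cycle then contributes at most $c\,b\,w_i$ to the expected weight, where

$$w_i=\frac1i\min\Big\{1,\Big(\frac i{\delta^2N}\Big)^{1/4}\Big\},\qquad\Lambda=\sum_{i=1}^Nw_i\le5+2\ln\frac1\delta.\tag{13}$$

The bound on $\Lambda$ does not depend on $N$: the overcompensation cuts off the sum that would otherwise produce $\ln N$. For small $\beta$,

$$\mathbb E[1_{\mathcal E_K}W]\le\sum_{\ell\ge3}(cb\Lambda)^\ell\le c\,\big(\beta\ln\beta^{-1}\big)^3.\tag{14}$$

The same bound holds for the supremum of $W$ over $[\beta/2,\beta]$, since we may replace $b$ by its maximum and $\delta$ by its minimum on that interval. We sum over dyadic intervals and apply Markov's inequality. For all sufficiently large $T$ and all $N$,

$$\mathbb P\big(W>1/5\text{ at some temperature}\ge T\big)\le\mathbb P(\mathcal E_K^c)+c\Big(\frac{\ln T}T\Big)^3.\tag{15}$$

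Choosing first $K$ and then $T$ large proves (b). Part (c) requires in addition a bound on the loop part, which is given in App. C.

## V. Spurious solutions of the TAP equations

The transition may also be defined by the onset of non-zero solutions of the TAP equations,

$$\operatorname{artanh}m_i=\sum_{j\sim i}h_{j\to i},\qquad h_{j\to i}=\beta m_j-\beta^2m_i(1-m_j^2).\tag{16}$$

This onset does not coincide with $T_2$, because the residual feedback changes sign at large magnetization. Define

$$f(x)=\tfrac53x^3-x,\qquad\kappa_*=\min_{\sqrt{3/5}<x<1}\frac{\operatorname{artanh}x}{f(x)}\approx3.78,$$

and let $x_*\approx0.96$ be a minimizer.

**Result 2.** *Fix $0<\varepsilon<1/72$. W.h.p. the following hold for all $T\ge N^{1/9+\varepsilon}$.*

*(a) Every solution of Eq. (16) satisfies, uniformly in $i$,*
$$\operatorname{artanh}m_i=\frac{k_i}{T^4}\,f(m_i)+o(1)\max_j|m_j|.\tag{17}$$

*(b) If $k_{\max}\le(1-\varepsilon)\kappa_*T^4$, the only solution is $m=0$.*

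*(c) Let $S$ be any set of nodes with $k_i\ge(1+\varepsilon)\kappa_*T^4$. For every choice of signs $\xi_i$, the potential $\Phi_2$ has a local minimum with $\xi_im_i>x_*$ for all $i\in S$.*

The highest temperature with a non-zero TAP solution is therefore

$$(1+o(1))\,(k_{\max}/\kappa_*)^{1/4}\asymp N^{1/8}.\tag{18}$$

To derive these statements, put $x=m_i$, $y=m_j$ and $\theta=\sum_{l\sim j,\,l\ne i}h_{l\to j}$. The equation at node $j$ reads

$$\operatorname{artanh}y+\beta^2(1-x^2)\,y=\beta x+\theta.$$

Its solution $y$ is 1-Lipschitz in $\theta$, so $h_{j\to i}$ is $2\beta$-Lipschitz in $\theta$. At $\theta=0$,

$$y=\beta x-\beta^3\big(x-\tfrac23x^3\big)+O(\beta^5|x|),\qquad h_{j\to i}=\beta^4f(x)+O(\beta^6|x|).$$

Since $|f(x)|\le|x|$, Eq. (7) holds with $M=\max_j|m_j|$, $q_i=\beta^4f(m_i)$, $\sigma=\beta^4$ and $r=0$. As $\beta^5N^{1/2+o(1)}\to0$, Eq. (8) gives (a).

For (b), apply Eq. (17) at a node with $|m_i|=M$, and use $\kappa_*f(M)\le\operatorname{artanh}M$. This gives $\varepsilon\operatorname{artanh}M\le o(1)M$, so $M=0$.

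For (c), minimize $\Phi_2$ over the closed cube subject to $\xi_im_i\ge x_*$ on $S$. The entropy has infinite slope at $\pm1$, so the minimizer has all $|m_i|<1$, and it obeys Eq. (16) outside $S$. Equation (7) therefore holds with $M=1$, with $r_j=2$ on $S$, and with $r_j=0$ elsewhere. By Eq. (3), $|S|\le\beta^8N^{1+o(1)}$, so the right-hand side of Eq. (8) still tends to zero.

If a constraint were active at some $u\in S$, minimality would require

$$\operatorname{artanh}x_*\ge\xi_u\sum_{j\sim u}h_{j\to u}=k_u\beta^4f(x_*)+o(1)\ge(1+\varepsilon)\operatorname{artanh}x_*+o(1).$$

This is impossible. The minimizer is thus an unconstrained local minimum, which proves (c).

These solutions appear discontinuously, since Eq. (17) forces $M>\sqrt{3/5}$ for any non-zero solution. They are also localized, since all nodes with $k_i\le(1-\varepsilon)\kappa_*T^4$ have $m_i\to0$. Each hub in $S$ sustains its own magnetization with a freely chosen sign, so there are at least $2^{|S|}$ such states. This is the artifact that the TAP term was meant to remove.

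## VI. Resummation and the effective transition

Summing the single-edge terms to all orders gives $a=\sinh^2\beta$ and $b=\sinh\beta\cosh\beta$. Then $t=\tanh\beta$ and $\delta=0$ exactly. The Hessian becomes the Bethe Hessian

$$L_\infty=\frac{I-tA+t^2(D-I)}{1-t^2}.$$

We define $T_\infty$ as in Eq. (1), and write $\hat C=L_\infty^{-1}$ for the predicted correlations.

**Result 3.** *(a) On any simple graph with $W=\sum_\gamma(\sinh\beta\cosh\beta)^{|\gamma|}\le1/5$, the matrix $L_\infty$ is positive definite, and for all $i,j$,*
$$C_{ij}\le\hat C_{ij}\le(1+13W)\,C_{ij}.\tag{19}$$

*(b) On $G_N$, $T_\infty\asymp\ln N$. If $T/\ln N\to\infty$, then $W=O_P\big((\ln N/T)^3\big)$.*

The first inequality in Eq. (19) is known [13,16]. The second shows that it is tight for all pairs at once, however large the degrees.

Let $\lambda=\limsup_\ell\|A_\ell\|^{1/\ell}$ be the growth rate of non-backtracking walks. We have $A_2=A^2-D$, and $A_{\ell+1}=AA_\ell-(D-I)A_{\ell-1}$ for $\ell\ge2$. These relations give the standard identity

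$$\hat C=\sum_{\ell\ge0}t^\ell A_\ell\qquad(t\lambda<1).\tag{20}$$

By continuity, $L_\infty$ is positive definite for $t\lambda<1$. If $\lambda>1$, it is singular at $t=1/\lambda$, because a power series with nonnegative coefficients is singular at its radius of convergence. Thus $\tanh(1/T_\infty)=1/\lambda$.

For (a), note that $W$ increases with $\beta$. The cycle criterion therefore applies on all of $(0,\beta]$, and $t\lambda<1$. Let $P_{ij}=\sum_\omega t^{|\omega|}$ be the sum over self-avoiding paths. Equations (12) and (20) give

$$P_{ij}\le\hat C_{ij}\le\frac{e^{2W}}{2-e^{2W}}\,P_{ij}.$$

The exact high-temperature expansion reads $C_{ij}=Z_{ij}/Z$ for $i\neq j$. Here $Z$ sums $t^{|F|}$ over edge sets with all degrees even, and $Z_{ij}$ over those with odd degrees exactly at $i$ and $j$. An even edge set decomposes into cycles, so $Z\le e^W$. A set counted by $Z_{ij}$ is a path together with an even set, so $P_{ij}\le Z_{ij}\le P_{ij}Z$. Hence

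$$e^{-W}P_{ij}\le C_{ij}\le P_{ij},$$

which also holds for $i=j$. By convexity, $e^{3W}/(2-e^{2W})\le1+13W$ on $[0,1/5]$. This proves (a).

For (b), Eq. (2) with $U=\emptyset$ gives

$$\mathbb E[1_{\mathcal E_K}W]\le\sum_{\ell\ge3}(cb\ln N)^\ell.$$

This proves the bound on $W$, and with (a) it gives $T_\infty=O_P(\ln N)$. The matching lower bound is derived in App. D.

The two theories can now be compared on a single hub $u$ of degree $k_{\max}$. For $\ln N\ll T\ll N^{1/8}$, Eq. (12) gives the TAP prediction $(H_2^{-1})_{uu}\le3/(1+\delta k_u)\to0$, whereas the exact value is $C_{uu}=1$. In the same range, the resummed theory has vanishing relative error for every pair. This includes all shells around the hub, since $C_{uj}$ is the magnetization of node $j$ when $x_u=1$ is held fixed.

## VII. Discussion

We examined the cancellation of self-feedback in the BAI model at all orders of the Plefka expansion. The relevant small parameter is $|\delta|k_{\max}$, and a small $\beta$ does not suffice to control it. At every finite order, this parameter diverges at $T\sim\ln N$. Odd orders then let hubs order on their own, and even orders suppress their response.

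| Theory | Predicted transition temperature |
|---|---|
| Mean field | $\sqrt{k_{\max}}\asymp N^{1/4}$ |
| TAP, linear instability | $O_P(1)$ |
| TAP, onset of non-zero solutions | $(k_{\max}/\kappa_*)^{1/4}\asymp N^{1/8}$ |
| Odd order $n$ | $\asymp N^{1/(2n+2)}$ |
| Even order $n\ge4$ | $o(\ln N)$ |
| Resummed | $\asymp\ln N$ |

These findings do not conflict with the numerical data of Ref. [6]. For $N=10^4$ and $m_0=4$, one has $k_{\max}\approx400$ and $T\approx16$, so that $k_{\max}/T^4<10^{-2}$.

A heuristic estimate, on which none of our results rely, shows where the deviation should appear. The factor $g_i$ cuts off the degree distribution at $k\approx T^4$, which suggests saturation at $T_2\approx m_0\ln(T_2^4/m_0)$. For $m_0=4$, this gives $T_2\approx60$, reached near $N\approx10^{13}$. Simulations of accessible sizes therefore cannot reveal the asymptotic scaling of TAP theory.

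We have not determined the limiting value of $T_2$, the precise growth of $T_n$ for even $n\ge4$, or the prefactor of $T_\infty$. The comparison with the exact model is restricted to the paramagnetic regime. On the other hand, Eq. (6), the cycle criterion and Eq. (19) hold on every graph. They can thus be used to assess truncated and resummed theories on other heterogeneous networks.

## Appendix A: Network estimates

We adapt the subgraph bounds of Bollobás and Riordan [17] and the degree martingales of Móri [18], so as to include negative moments and selection without repetition.

Let $X$ be the set of nodes selected by node $s+1$. The total degree of $G_s$ is $2m_0(s-m_0)$. Put $\phi_r(k)=\Gamma(k+r)/\Gamma(k)$, so that

$$\phi_r(k+1)=(1+r/k)\,\phi_r(k),\qquad(k+r)\,\phi_r(k)=\phi_{r+1}(k).$$

Log-convexity of $\Gamma$ gives $\phi_{-1/2}(k)\ge k^{-1/2}$.

*The events $\mathcal E_K$.* Since all degrees are at most $s$, each selection has a normalization of at least $(m_0+1)s-2m_0^2$. For large $s$, therefore, $\mathbb P(i\in X\mid G_s)\le(1-2\eta)k_i/s$, where $\eta=1/(4m_0+4)$.

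Applying this to $\phi_p(k_i)$ gives $\mathbb Ek_i(s)^p\le c_ps^{(1-2\eta)p}$ for every integer $p\ge1$, uniformly in $i$. A union bound with large $p$ and the Borel-Cantelli lemma show that $k_{\max}(s)\le s^{1-\eta}$ eventually, almost surely. We let $\mathcal E_K$ be the event that $k_{\max}(s)\le Ks^{1-\eta}$ for all $s$.

Whenever this bound holds at time $s$, the nodes already selected carry a fraction $O(s^{-\eta})$ of the total degree. Hence

$$\mathbb P(i\in X\mid G_s)=\frac{k_i}{2s}\big(1+O(s^{-\eta})\big),\qquad\mathbb P(S\subset X\mid G_s)\le\prod_{i\in S}\frac{ck_i}s.\tag{A1}$$

*Proof of Eq. (2).* Call a node marked if it belongs to $U$ or to an edge of $F$. Let $\nu_s\le s$ count the marked nodes up to $s$. Let $r_i(s)$ be the number of edges of $F$ from $i$ to nodes later than $s$, minus $\frac12$ if $i\in U$. Set

$$M_s=\prod_{i\le s}\phi_{r_i(s)}\big(k_i(s)\big).$$

Consider the step from $s$ to $s+1$. Write $r_i=r_i(s+1)$ and $\bar r_s=\sum_{i\le s}r_i$, and let $S$ be the set of earlier $F$-neighbors of $s+1$.

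If $S$ is empty, the factors of the old nodes are multiplied by $\prod_{i\in X}(1+r_i/k_i)$. We expand this product to first order and bound the rest by a constant times its pair terms. By Eq. (A1), its expectation is at most

$$\exp\Big[\frac{\bar r_s}{2s}+c\,\nu_ss^{-1-\eta}+c\,\nu_s^2s^{-2}\Big].\tag{A2}$$

If $S$ is not empty, the expectation of the same product on the event $S\subset X$ is at most $(1+d)^{m_0}\prod_{i\in S}c(k_i+r_i)/s$. The factors $k_i+r_i$ turn $\phi_{r_i}$ into $\phi_{r_i(s)}$. Since $\bar r_s\ge-s/2$, we may also insert the factor (A2) at the cost of a constant.

In both cases, $\mathbb E[1_{S\subset X}M_{s+1}\mid G_s]$ is at most $M_s$ times $(c/s)^{|S|}$ times the factor (A2). A further constant appears if node $s+1$ is marked.

We iterate this bound from the initial graph, keeping the indicator of the degree bound up to the current time. The error terms in (A2) sum to at most $c\,\nu_N$. For the second of them, this follows from

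$$\sum_s\frac{\nu_s^2}{s^2}\le\sum_{i,j\text{ marked}}\frac2{\max(i,j)}\le4\nu_N.$$

In $\sum_s\bar r_s/2s$, an edge $i<j$ contributes $\frac12\ln(j/i)+O(1)$. Together with its factor $c/j$, this gives $c/\sqrt{ij}$. A node $i\in U$ contributes $-\frac14\ln(N/i)+O(1)$. Finally, $M_N\ge\prod_{i\in U}k_i^{-1/2}$, which proves Eq. (2).

*Proof of Eq. (3).* We sum Eq. (2) over the labels of a fixed graph. A node of degree one contributes $O(\sqrt N)$, a node of degree two $O(\ln N)$, and a node of higher degree $O(1)$. On $\mathcal E_K$, a fixed graph with $q$ leaves thus has at most $N^{q/2+o(1)}$ copies in expectation. This gives the bounds on $\sum_ik_i^2$ and on two-connected subgraphs.

For stars with $q\ge3$ leaves, the expectation is $O(N^{q/2})$. Hence $k_{\max}=O_P(\sqrt N)$. The lower bound on $k_{\max}$ follows from Eq. (2) with $F$ empty and $U=\{1\}$.

The union of $p$ non-backtracking walks of length $\ell$ with a common start has at most $p+1$ leaves. If the walks also share their end, it has at most two. Each union arises from a bounded number of tuples of walks. Markov's inequality therefore gives

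$$\sum_i\Big(\sum_jA_\ell(i,j)\Big)^p\le N^{(p+1)/2+o(1)},\qquad\sum_{i,j}A_\ell(i,j)^p\le N^{1+o(1)}.$$

Taking $p$ large proves the remaining bounds.

## Appendix B: Plefka expansion at zero magnetization

The Hessian of $\Phi$ at $m=0$ is $C^{-1}$, so $H_n$ is the Taylor polynomial of $C^{-1}$. We derive its irreducible structure, which is familiar from diagrammatic treatments [9,19], directly.

Give each edge its own coupling. Let $J(F)=C^{-1}-I$ for the model in which only the edges of $F$ are switched on. Suppose that $F$ splits into two parts $F_1$ and $F_2$ that share a single node $v$.

By spin-flip symmetry, the correlations within each part are unaffected by the other part. For nodes in different parts, $C_{ij}=C_{iv}C_{vj}$. A Gaussian vector with this covariance has parts that are conditionally independent given $v$. Its density is the product of the densities of the two parts, divided by that of $v$. Hence

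$$J(F)=J(F_1)+J(F_2).$$

The same identity is immediate if the parts share no node.

A monomial that contains exactly the couplings of $F$ has the same coefficient in the full expansion as in $J(F)$. By additivity, this coefficient vanishes unless $F$ is a single edge or is two-connected.

For a single edge, $C_{12}=\tanh\beta$. The matrix $J$ then has diagonal entries $\sinh^2\beta$ and off-diagonal entries $-\sinh\beta\cosh\beta$. This proves Eq. (4).

## Appendix C: Loop terms at even orders

We prove Result 1(c). Let $p_i=c\sum_{F\ni i}\beta^{|F|}$, where $F$ runs over two-connected subgraphs with $3\le|F|\le n$. By diagonal dominance, $R_n+\mathrm{diag}(p)$ is positive semidefinite.

Assume $W\le1/5$. Then $H_n$ is positive definite if the matrix with entries $\sqrt{p_ip_j}\,(L_n^{-1})_{ij}$ has norm less than one. The entries of $L_n^{-1}$ lie in $[0,3]$. By Eq. (12), the squared Frobenius norm of this matrix is at most

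$$\Xi=9\sum_{i,j}p_ip_j\sum_{\omega:\,i\to j}b^{|\omega|}\prod_{l\in\omega}g_l.$$

This is a sum over triples $(F,F',\omega)$, in which the path $\omega$ joins a node of $F$ to a node of $F'$. Their union has all degrees between 2 and $2n+2$, so Eq. (2) applies.

For $|\omega|=\ell$, there are at most $c^{\ell+1}$ patterns of overlap. The nodes of $F\cup F'$ number at most $|F|+|F'|$, or one fewer if $\ell=0$. The sum over the label of each such node contributes $O(\ln N)$. For $\ell\ge1$, there are at most $\ell-1$ other nodes, and each contributes $c\Lambda$ as in Eq. (13). For small $\beta$ we thus obtain

$$\mathbb E[1_{\mathcal E_K}\Xi]\le c\Big(\beta+\frac1{\ln N}\Big)\Big[\sum_{e=3}^n(\beta\ln N)^e\Big]^2.$$

As before, the bound extends to the supremum over $[\beta/2,\beta]$. Summing over dyadic intervals below $\beta_0=\varepsilon(\ln N)^{-2n/(2n+1)}$ gives at most $c\,\varepsilon^{2n+1}$ for large $N$. Markov's inequality and Eq. (15) complete the proof.

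## Appendix D: Lower bound on the resummed transition temperature

We show that $(\ln N)/\lambda=O_P(1)$. The idea is to follow a susceptibility while the network grows, as is customary for percolation on growing graphs [20]. Throughout, $\hat C$ denotes the series (20), which may be infinite.

*Diagonal entries.* Let $\mu_\ell=\max_iA_\ell(i,i)$, so that $\mu_1=\mu_2=0$. For $\ell\ge3$, take a maximizing node $i$ and any neighbor $j$. By reversal, as many closed walks start with $i\to j$ as end with $j\to i$. At most $\mu_{\ell-2}$ walks do both.

It follows that at least $(\mu_\ell-\mu_{\ell-2})/2$ closed walks do not start with $i\to j$. Each of them can be appended to any walk that ends with $j\to i$. Repeating this step shows that $\mu_\ell\le\mu_{\ell-2}+2\lambda^\ell$.

If $t\le1/2$ and $t\lambda\le1/2$, summation gives $\sum_{\ell\ge3}t^\ell\mu_\ell\le2/3$. Hence $\hat C_{ii}\le2$.

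*One growth step.* Fix $t=\tau/\ln N$. On $G_s$, set

$$v=\hat Ck,\qquad Y=k\cdot v,\qquad z_s=s/Y\in[0,1].$$

We start at $s_0=\lceil\sqrt N\rceil$. We stop at the first time $s^*$ at which $s=N$ or one of the following conditions fails:

$$t\lambda(G_s)\le\tfrac12,\qquad k_{\max}(s)^2\le s\sqrt{\ln s},\qquad z_s\le\frac1{8\sqrt{\ln N}}.\tag{D1}$$

Before $s^*$, Eq. (A1) holds and $Y\ge8k_{\max}^2$. Moreover, $\hat C$ is positive definite, so the Cauchy-Schwarz inequality gives $v_i^2\le\hat C_{ii}Y\le2Y$.

Let $i_1,i_2$ be the first two nodes selected by node $s+1$. We count the increased degrees, and the new walks that pass once between $i_1$ and $i_2$ through node $s+1$. This shows that $Y$ increases by at least $\Delta_1+\Delta_2$, where

$$\Delta_1=2\sum_{i\in X}v_i\le cs^{-1/2}Y,\qquad\Delta_2=2t^2v_{i_1}v_{i_2}\le4t^2Y.$$

Their conditional expectations satisfy

$$\mathbb E\Delta_1=\frac Ys\big(1+O(s^{-\eta})\big),\qquad\mathbb E\Delta_2\ge\frac{2t^2Y\big(Y-k_{\max}\sqrt{2Y}\big)}{(2m_0s)^2}\ge\frac{t^2Y^2}{4m_0^2s^2}.$$

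We now use $1/(1+y)\le1-y+y^2$ with $y=(\Delta_1+\Delta_2)/Y$. For large $N$,

$$\mathbb E[z_{s+1}\mid G_s]\le z_s+cs^{-1-\eta}-\frac{t^2}{8m_0^2s}.$$

Summing up to the stopping time gives

$$\mathbb E\Big[z_{s^*}+\frac{t^2}{8m_0^2}\ln\frac{s^*}{s_0}\ \Big|\ G_{s_0}\Big]\le z_{s_0}+O(N^{-\eta/2}).\tag{D2}$$

*Initial value.* Put $\zeta_i=k_i(s_0)\sqrt{i/s_0}$. Equation (2) gives $\sum_i\zeta_i^{-1/2}/i=O_P(\ln N)$. By Hölder's inequality,

$$\sum_{i\le s_0}\frac1i\le\Big(\sum_i\frac{\zeta_i^2}i\Big)^{1/5}\Big(\sum_i\frac{\zeta_i^{-1/2}}i\Big)^{4/5}.$$

Since $Y/s_0\ge\sum_ik_i^2/s_0=\sum_i\zeta_i^2/i$, we obtain $z_{s_0}=O_P(1/\ln N)$.

*Conclusion.* By Eq. (D2), the third condition in (D1) fails at $s^*$ with probability $o(1)$. For the second condition, we count stars with eight leaves at the times $2^j$. On $\mathcal E_K$, it then fails in the $j$th dyadic interval with probability $O(j^{-2})$, so it holds w.h.p. for all $s\ge s_0$.

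Equation (D2) also bounds the conditional probability of $s^*=N$ by $c\,z_{s_0}\tau^{-2}\ln N+o(1)$. For large $\tau$, the process therefore stops, with probability arbitrarily close to one, because the first condition fails. In that case,

$$\lambda(G_N)\ge\lambda(G_{s^*})>\frac{\ln N}{2\tau}.$$

With $\tanh(1/T_\infty)=1/\lambda$, this completes the proof of Result 3.
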